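\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\nc}{\newcommand}
\nc{\g}{\mathfrak g}
\nc{\h}{\mathfrak h}
\nc{\fn}{\mathfrak n}
\nc{\fu}{\mathfrak u}
\nc{\msl}{\mathfrak{sl}}
\nc{\la}{\lambda}
\nc{\om}{\omega}
\nc{\T}{\otimes}
\nc{\U}{\mathrm U}
\nc{\bC}{\mathbb C}
\nc{\bZ}{\mathbb Z}
\nc{\bP}{\mathbb P}
\nc{\bM}{\mathbb M}
\nc{\bD}{\mathbb D}
\nc{\bn}{\mathbf n}
\nc{\bc}{\mathbf c}
\nc{\bd}{\boldsymbol\delta}
\nc{\cA}{\mathcal A}
\nc{\cB}{\mathcal B}
\nc{\cE}{\mathcal E}
\nc{\cF}{\mathcal F}
\nc{\cG}{\mathcal G}
\nc{\cL}{\mathcal L}
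\nc{\cO}{\mathcal O}
\nc{\cP}{\mathcal P}
\nc{\cW}{\mathcal W}
\nc{\cX}{\mathcal X}
\nc{\sD}{\mathsf D}
\nc{\sT}{\mathsf T}
\nc{\ch}{\operatorname{ch}}
\nc{\gr}{\operatorname{gr}}
\nc{\Tor}{\operatorname{Tor}}
\nc{\Spec}{\operatorname{Spec}}
\nc{\Cone}{\operatorname{Cone}}

\begin{document}

\title[Reduced arc schemes of flag varieties]
{Reduced arc schemes of flag varieties, Koszul algebras and truncated Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Arc spaces, Koszul algebras, fusion products, truncated Weyl modules}

\begin{abstract}
We find the equations of the reduced arc scheme of a flag variety of type ADE embedded by an arbitrary dominant weight, and show that its homogeneous coordinate ring is Koszul. The same property holds for the rings of dual global Demazure modules. Both results follow from a criterion: such a ring is Koszul if and only if the duals of its components are free over symmetric polynomials. In type A we obtain freeness by proving the Chari--Fourier--Sagaki conjecture on truncated Weyl modules for all weights, and we compute the graded characters. In types D and E, for arbitrary weights, we use the case of that conjecture due to Kus and Littelmann.
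\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a simple complex Lie algebra with simply connected group $G$. A nonzero dominant weight $\la$ defines a map $G/B\to\bP(V_\la)$. The arcs on the affine cone over its image form a subscheme of $V_\la[[t]]$, which is usually not reduced. We denote by $R(\la)$ the coordinate ring of the reduced scheme. It is generated by the coefficients of a $V_\la$-valued series $x(t)$, and we want to know the relations.

For $\g=\msl_2$, that is, for the Veronese curves, Dumanski and Feigin showed that the relations are quadratic and involve derivatives of $x(t)$ \cite[Theorem A]{DF}. Similar descriptions are known for the Pl\"ucker embedding in type A \cite{FM}, and for the Veronese--Segre embeddings and some other toric varieties \cite{DFMM}. Our first theorem covers every weight and also the higher syzygies. Regard a bilinear form on $V_\la$ as a section of a line bundle on $G/B\times G/B$. Let $\Gamma_k$ be the space of forms that vanish to order at least $k$ along the diagonal. It is zero for large $k$.

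\begin{thma}
Let $\g$ be of type ADE. For every nonzero dominant $\la$ the ring $R(\la)$ is Koszul. Its ideal of relations is generated by the coefficients of the series
\[
\beta\Bigl(\frac{d^kx(t)}{dt^k},\,x(t)\Bigr),\qquad k\ge0,\quad \beta\in\Gamma_{k+1}.
\]
For every level $l\ge 1$ the ring $\bigoplus_\la\bD_{l,\la}^*$ of dual global Demazure modules is Koszul as well.
\end{thma}

Theorem \ref{main} is a multi-projective version. The finite-dimensional prototype is the Koszul property of $\bigoplus_nV_{n\la}^*$ (see \cite{Bez}).

The degree $n$ component of $R(\la)$ is dual to the global module $V_\la[t]^{\odot n}$, on which the symmetric polynomials in $n$ variables act. Freeness of such actions was proved for global Demazure modules in \cite[Theorem B]{DF} and, in greater generality, in \cite{DFF}. We show that freeness is the only thing one has to check. The following statement holds in all types, and for all the rings built from global modules in Section \ref{Gen}.

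\begin{thmb}
The ring is Koszul if and only if the duals of all its components are free over the symmetric polynomials.
\end{thmb}

The fiber of $V_\la[t]^{\odot n}$ at the origin is a quotient of the truncated Weyl module $W(n\la,n)$. Here $W(\nu,n)$ is the local Weyl module of $\g\T\bC[t]/t^n$ with highest weight $\nu$. Chari, Fourier and Sagaki conjectured that truncated Weyl modules are fusion products of irreducible modules (see \cite{CFS,KL,FMM}). Call dominant weights $\la_1,\dots,\la_n$ \emph{balanced} if $|\langle\la_a-\la_b,\alpha^\vee\rangle|\le1$ for all $a,b$ and all roots $\alpha$. In type A every dominant $\nu$ is a sum of $n$ balanced weights, unique up to order, and these form the maximal element of the poset of \cite{CFS}. We prove the whole conjecture in type A.

\begin{thmc}
Let $\g=\msl_N$ and let $\la_1,\dots,\la_n$ be balanced with sum $\nu$. For all pairwise distinct evaluation parameters,
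\[
W(\nu,n)\simeq V_{\la_1}*\dots*V_{\la_n}.
\]
\end{thmc}

The closest earlier result is that of Kus and Littelmann \cite{KL}. In types ADE it treats $\nu=n\la+\la^0$ with $\la^0$ zero or minuscule. Other known cases include multiples of cominuscule weights \cite{FMM}, multiples of the highest root \cite{Rav} and some families for $\msl_3$ \cite{SRK}. Theorem C gives new cases of the Feigin--Loktev conjecture on independence of the parameters \cite{FL}; see \cite{Na,Du,KM} for its present state. Our proof also gives the graded character of $W(\nu,n)$, and hence that of $R(\la)$ in type A (Corollary \ref{char}).

In type A our arguments are independent of \cite{KL}. In types D and E the assertions about $R(\la)$ use the theorem of \cite{KL}, which we quote and have not re-derived. Nothing else depends on it. We do not settle freeness for all weights in non-simply-laced types, nor for arbitrary collections of different weights.

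To prove Theorem C we compactify a jet scheme of the flag variety of $SL_N$ inside a parabolic Springer fiber of $SL_{Nn}$. We then use the affine braid group action of Bezrukavnikov and Riche \cite{BR}. Two ideas are borrowed from that theory. Positive braids give one-sided cohomology vanishing \cite{BM}, and such vanishing together with duality gives depth estimates \cite{BR}.

Section \ref{Gen} contains the definitions. Theorem B is proved in Section \ref{Gm}, Theorem C in Section \ref{TW}, and Theorem A in Section \ref{AS}. Two auxiliary lemmas are left to the Appendix.

\section{Generalities}\label{Gen}

\subsection{Global modules and their rings}
Fix $\g=\fn_+\oplus\h\oplus\fn_-$ and put $\g[t]=\g\T\bC[t]$. Duals of graded spaces are graded duals. Let $W_1,\dots,W_s$ be finite-dimensional graded cyclic $\g[t]$-modules. We assume that the cyclic vector $v_i$ has dominant weight $\mu_i$ and is killed by $\fn_+[t]\oplus t\h[t]$. Put $\cW=\bigoplus W_i$ and $H=\bigoplus\bC v_i$. Let $xt^k$ act on $\cW[z]$ as $x(t+z)^k$, and define
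\begin{equation}\label{Cn}
C_n=\U(\g[t])\cdot\bigl(H^{\T n}[z_1,\dots,z_n]\bigr)^{S_n}\subset\bigl(\cW^{\T n}[z_1,\dots,z_n]\bigr)^{S_n}.
\end{equation}
This is a finitely generated graded module over $\cA_n=\bC[z_1,\dots,z_n]^{S_n}$. It is the direct sum, over $\bn=(n_1,\dots,n_s)$ with sum $n$, of the modules
\[
\bM_\bn=\U(\g[t])\,\cA_\bn\cdot\bigotimes_iv_i^{\T n_i},\qquad
\cA_\bn=\bC[z_1,\dots,z_n]^{S_{n_1}\times\dots\times S_{n_s}}.
\]
Freeness of $\bM_\bn$ over $\cA_\bn$ and over $\cA_n$ are equivalent, since both say that its depth is $n$. If the $\mu_i$ are linearly independent, then $\U(\h[t])$ already produces $\cA_\bn$, and $\bM_\bn$ is the global module $\bigodot_iW_i[t]^{\odot n_i}$ of \cite{DF}.

Since $C_{a+b}\subset C_a\T C_b$, the space
\[
R=\bigoplus_{n\ge0}C_n^*
\]
is a quotient algebra of the symmetric algebra of $\cW[z]^*$. We call $R$ \emph{Koszul} if $\Tor_k^R(\bC,\bC)$ is concentrated in degree $n=k$ for every $k$. The ideal of relations of a Koszul ring is generated by quadrics.

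\begin{example}\label{exD}
Let $\g$ be of type ADE and let $W_i=D_{l,\om_i}$ be the fundamental affine Demazure modules of level $l$. Then $\bM_\bn=\bD_{l,\la}$ with $\la=\sum n_i\om_i$. This module is free over $\cA_\bn$ by \cite[Theorem B]{DF}. In type A one has $D_{l,\om_i}=V_{l\om_i}$.
\end{example}

\subsection{Truncated Weyl modules and fusion products}
For dominant $\nu$, the module $W(\nu,n)$ over $\g\T\bC[t]/t^n$ is generated by a vector $v$ of weight $\nu$ with the relations
\[
\fn_+[t]v=0,\qquad t\h[t]v=0,\qquad f_\alpha^{\langle\nu,\alpha^\vee\rangle+1}v=0\quad(\alpha>0).
\]
It is a graded quotient of the local Weyl module, so it is finite-dimensional.

For distinct $c_1,\dots,c_n\in\bC$, the tensor product of evaluation modules $\bigotimes_aV_{\la_a}(c_a)$ is irreducible. Applying $\U(\g[t])$, filtered by $t$-degree, to the product of highest weight vectors gives a filtration. The associated graded module is the fusion product $V_{\la_1}*\dots*V_{\la_n}$ \cite{FL}. The ideal $\g\T\prod_a(t-c_a)\bC[t]$ kills the tensor product, so there is a surjection
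\begin{equation}\label{surj}
W(\la_1+\dots+\la_n,n)\twoheadrightarrow V_{\la_1}*\dots*V_{\la_n}.
\end{equation}

\begin{thm}[Kus--Littelmann \cite{KL}]\label{KL}
If $\g$ is of type ADE and $\la_1=\dots=\la_n\ne0$, then \eqref{surj} is an isomorphism.
\end{thm}

\section{Global modules and the Koszul property}\label{Gm}

\subsection{Factorization}
The dual of the degree $n$ part of the reduced bar complex of $R$ is
\[
\Omega_n=(\Omega_n^1\to\dots\to\Omega_n^n),\qquad
\Omega_n^k=\bigoplus_{\substack{a_1+\dots+a_k=n\\ a_i\ge1}}C_{a_1}\T\dots\T C_{a_k}.
\]
Each summand lies in $\cW^{\T n}[z_1,\dots,z_n]$, and the differential is an alternating sum of inclusions. Thus $\Omega_n$ is a complex of finitely generated $\cA_n$-modules. The ring $R$ is Koszul if and only if $H^k(\Omega_n)=0$ whenever $k<n$.

We view points of $\Spec\cA_n$ as effective divisors on the line. The next lemma is a formal version of the factorization of global Demazure modules \cite{DFF}.

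\begin{lem}\label{fact}
Let $\bc=\sum_{j=1}^pm_j[c_j]$ have degree $n$, with the $c_j$ distinct. The completion of $\Omega_n$ at $\bc$ is the full linear dual of the part of multidegree $(m_1,\dots,m_p)$ of the reduced bar complex of $R^{\T p}$.
\end{lem}

\begin{proof}
Take Taylor expansions at a point of $\bC^n$ over $\bc$. This identifies the completion of $(\cW^{\T n}[z])^{S_n}$ with the completion by degree of $\bigotimes_j(\cW^{\T m_j}[z])^{S_{m_j}}$. The same holds with $H$ in place of $\cW$. The algebra $\g[t]$ acts through the map
\[
\g[t]\to\g[[t]]^{\oplus p},\qquad xf(t)\mapsto(xf(t+c_j))_j,
\]
where the $j$-th summand acts continuously on the $j$-th factor. This map has dense image. The completion of $C_n$ is its closure in the completed ambient module. By \eqref{Cn} it is therefore the completion by degree of $C_{m_1}\T\dots\T C_{m_p}$.

The completion of $C_{a_1}\T\dots\T C_{a_k}$ at $\bc$ is a direct sum over the decompositions $\bc=\bc_1+\dots+\bc_k$ with $\deg\bc_i=a_i$. The summand is the completed tensor product of the completions of the $C_{a_i}$ at the $\bc_i$. By the first paragraph these are the duals of the terms of the bar complex of $R^{\T p}$. The differentials agree, because Taylor expansion commutes with the inclusions.
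\end{proof}

\subsection{The criterion}
We now prove Theorem B.

\begin{thm}\label{crit}
The ring $R$ is Koszul if and only if $\bM_\bn$ is free over $\cA_\bn$ for all $\bn$.
\end{thm}

\begin{proof}
Suppose that all $C_a$ are free. Then all $\Omega_n^k$ are free over $\cA_n$. We show by induction on $n$ that $H^k(\Omega_n)=0$ for $k<n$. Let $\bc$ be as in Lemma \ref{fact} with $p\ge2$, so that all $m_j<n$. The K\"unneth formula gives
\[
\Tor^{R^{\T p}}(\bC,\bC)=\Tor^R(\bC,\bC)^{\T p}.
\]
By induction, the completion of $\Omega_n$ at $\bc$ has cohomology only in degree $\sum m_j=n$. Hence, for $k<n$, the module $H^k(\Omega_n)$ is supported on the line $\{n[c]\}$. This line has codimension $n-1$, so $H^k(\Omega_n)=0$ by Lemma \ref{acyc}.

Conversely, let $R$ be Koszul. The module $C_1$ is free. Let $n\ge2$ and assume that $C_a$ is free for $a<n$. The exact sequence
\[
0\to C_n\to\Omega_n^2\to\dots\to\Omega_n^n\to H^n(\Omega_n)\to0
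\]
exhibits $C_n$ as an $(n-1)$-st syzygy. It is enough to show that $H^n(\Omega_n)$ has positive depth. The operator $\partial=\sum\partial/\partial z_a$ satisfies $[\partial,xt^k]=kxt^{k-1}$, so it acts on $\Omega_n$. It preserves the submodule of $H^n(\Omega_n)$ of elements supported at the origin. This submodule is finite-dimensional and $[\partial,\sum z_a]=n$ on it. Taking traces shows that it is zero.
\end{proof}

\begin{lem}\label{free}
Let $W_i=V_{\mu_i}$, and put $\nu=\sum n_i\mu_i$ and $r=\prod_i(\dim V_{\mu_i})^{n_i}$. If $\dim W(\nu,n)=r$, then $\bM_\bn$ is free over $\cA_\bn$ and its fiber at the origin is $W(\nu,n)$.
\end{lem}

\begin{proof}
The operators $xt^k\prod_a(t-z_a)\in\g[t]\T\cA_\bn$ kill $\bM_\bn$. So the fiber at the origin is a quotient of $W(\nu,n)$. By the graded Nakayama lemma, $\bM_\bn$ is generated by $r$ elements. At any point with distinct coordinates, the fiber surjects onto a tensor product of evaluation modules of dimension $r$. Thus the generic rank is at least $r$, and the generators form a basis.
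\end{proof}

\section{Truncated Weyl modules in type A}\label{TW}

In this section $\g=\msl_N$, and $\la_1,\dots,\la_n$ are balanced with sum $\nu$. Write $\la_a=(\la_{a,1}\ge\dots\ge\la_{a,N})$ with $\la_{a,N}=0$. The entries of each difference $\la_a-\la_b$ lie in $\{0,1\}$ or in $\{0,-1\}$. After reordering the weights we have
\begin{equation}\label{bal}
\la_{1,i}\ge\dots\ge\la_{n,i}\ge\la_{1,i}-1\qquad(1\le i\le N),
\end{equation}
that is, $\la_{a,i}=\lfloor(\nu_i+n-a)/n\rfloor$. Put $m=Nn$ and $d=n\binom N2$.

\subsection{Jets and Springer fibers}
Let $E=\bC^N\T\bC[t]/t^n$, and let $e$ be multiplication by $t$. Let $\cB$ be the variety of complete flags $F$ in $E$. Let $\cP$ be the variety of flags $0=U_0\subset\dots\subset U_N=E$ with $\dim U_i=in$. Denote by $\cB^e$ and $\cP^e$ the subvarieties of $e$-stable flags. The Springer fiber of a nilpotent with Jordan blocks $\kappa_1\ge\kappa_2\ge\cdots$ has dimension $\sum(i-1)\kappa_i$. In particular $\dim\cB^e=d$.

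Let $Y\subset\cP^e$ be the open subset where every $U_i/U_{i-1}$ is free of rank one over $\bC[t]/t^n$. It is the quotient of $SL_N(\bC[t]/t^n)$ by the upper triangular subgroup. Reduction modulo $t$ maps $Y$ to the flag variety $X$ of $\bC^N$. Let $L_\nu$ be the pullback of the line bundle on $X$ with sections $V_\nu^*$.

The module $W(\nu,n)$ integrates to $SL_N(\bC[t]/t^n)$, and the triangular subgroup acts on $v$ through $\nu$. Since $v$ is cyclic, the matrix coefficients $g\mapsto\phi(gv)$ give an embedding
\begin{equation}\label{emb}
W(\nu,n)^*\hookrightarrow H^0(Y,L_\nu).
\end{equation}
In view of \eqref{surj} and \eqref{emb}, Theorem C follows from the next statement.

\begin{thm}\label{sections}
One has $\dim H^0(Y,L_\nu)=\prod_{a=1}^n\dim V_{\la_a}$.
\end{thm}

We will extend $L_\nu$ to a complex on $\cP$ whose cohomology can be computed. First we check that the boundary $\partial Y=\cP^e\setminus Y$ is small.

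\begin{lem}\label{boundary}
One has $\dim\partial Y\le d-2$.
\end{lem}

\begin{proof}
Let $U\in\cP^e$, and suppose that $U_j/U_{j-1}$ is free for all $j\ne i$. Then $U_{i-1}$ and $E/U_i$ are free, and hence so is $U_i$. The ring $\bC[t]/t^n$ is self-injective, so $U_{i-1}$ is a direct summand of $U_i$, and $U_i/U_{i-1}$ is free too. Thus at a point of $\partial Y$ at least two subquotients are not cyclic.

The fiber of the surjection $\cB^e\to\cP^e$ over $U$ is the product of the Springer fibers of the subquotients. Over $\partial Y$ it has dimension at least two.
\end{proof}

\subsection{The affine braid group action}
Let $\Sigma=S_m$, and let $\widehat\Sigma=\Sigma\ltimes(\bZ^m/\bZ(1,\dots,1))$ be the extended affine Weyl group, with translations $\tau_\mu$. Its length function is
\begin{equation}\label{length}
\ell(u\tau_\mu)=\sum_{i<j,\ u(i)<u(j)}|\mu_i-\mu_j|+\sum_{i<j,\ u(i)>u(j)}|\mu_i-\mu_j+1|.
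\end{equation}
It is generated by the simple reflections $s_0,\dots,s_{m-1}$ and the elements of length zero. The latter permute the $s_k$ transitively by conjugation.

The extended affine braid group has generators $T_y$, $y\in\widehat\Sigma$, with $T_yT_{y'}=T_{yy'}$ when the lengths add. We call a product of such generators \emph{positive}, and write $T_k=T_{s_k}$. There are elements $\theta_\mu$ with $\theta_\mu\theta_{\mu'}=\theta_{\mu+\mu'}$ and $\theta_\mu=T_{\tau_\mu}$ for dominant (weakly decreasing) $\mu$. For $1\le k<m$ they satisfy
\begin{equation}\label{bern}
T_k\theta_\mu=\theta_\mu T_k\ \text{ if }\mu_k=\mu_{k+1},\qquad
\theta_\mu=T_k\theta_{s_k\mu}T_k\ \text{ if }\mu_k=\mu_{k+1}+1.
\end{equation}

On $\cB$ put $\cL_k=F_k/F_{k-1}$ and $\cO(\mu)=\bigotimes_k\cL_k^{-\mu_k}$. The Grothendieck--Springer variety
\[
\cX=\{(\varphi,F)\in\msl(E)\times\cB:\ \varphi F_k\subset F_k\text{ for all }k\}
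\]
is smooth and has trivial canonical bundle. For $1\le k<m$, let $Z_k\subset\cX\times\cX$ be the closure of the set of pairs $(\varphi,F)$, $(\varphi,F')$ in which the flags differ exactly in the $k$-th term. Let $p,p'\colon Z_k\to\cX$ be the projections.

\begin{thm}[{\cite[\S1.1 and \S1.6]{BR}}]
The extended affine braid group acts on $D^b\mathrm{Coh}(\cX)$ by autoequivalences, up to isomorphism of functors. The element $T_k$ acts as $Rp'_*Lp^*$ for $1\le k<m$, and $\theta_\mu$ acts as the tensor product with $\cO(\mu)$.
\end{thm}

We need an equation for $Z_k$. Let $\varphi_k$ be the eigenvalue of $\varphi$ on $\cL_k$. Consider the $\bP^1$-bundle over $\cX$ of triples $(\varphi,F,F')$ with $F'_j=F_j$ for $j\ne k$. The operator $\varphi-\varphi_{k+1}$ maps $F_{k+1}/F_{k-1}$ to $\cL_k$, and $Z_k$ is the zero scheme of
\begin{equation}\label{eqZ}
\varphi-\varphi_{k+1}\colon\ \cL'_k\to\cL_k.
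\end{equation}
In local coordinates the equation is $\alpha u_0+\gamma u_1=0$. Here $\alpha=\varphi_k-\varphi_{k+1}$, $\gamma$ is the off-diagonal entry of $\varphi$ on $F_{k+1}/F_{k-1}$, and $(u_0:u_1)$ is the line $\cL'_k$. So $p$ is the blow-up of the smooth subvariety $\alpha=\gamma=0$ of codimension two.

Let $\iota\colon\cX\hookrightarrow\msl(E)\times\cB$ be the inclusion. On $\msl(E)\times\cB$, let $\Pi_k$ be the derived pushforward followed by the pullback along the $\bP^1$-bundle that forgets $F_k$. The Koszul complex of \eqref{eqZ} gives, for any $\cE\in D^b\mathrm{Coh}(\cX)$, an exact triangle
\begin{equation}\label{koszul}
\cL_k\T\Pi_k(\cL_k^{-1}\T\iota_*\cE)\to\Pi_k\iota_*\cE\to\iota_*T_k\cE.
\end{equation}

Write $\sD=R\mathcal Hom(-,\omega[\dim])$ for Grothendieck--Serre duality on a smooth variety. The following facts are known (cf.\ \cite{BR,BM}); we include the short proofs.

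\begin{lem}\label{basic}
Let $\cE\in D^b\mathrm{Coh}(\cX)$.
\begin{enumerate}
\item[i)] $R\Gamma(T_k\cE)\simeq R\Gamma(\cE)$ for $1\le k<m$. Hence $R\Gamma(T_y\cE)$ depends only on the coset $\Sigma y$.
\item[ii)] $\sD T_k\cE\simeq T_k^{-1}\sD\cE$ for $1\le k<m$.
\item[iii)] For $0\le k<m$ there is an exact triangle
\[
T_k^{-1}\cE\to T_k\cE\to\Cone(\cE\to\cE).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part i) follows from $Rp_*\cO_{Z_k}=\cO_\cX$. Since $Z_k$ is symmetric, $T_k\simeq Rp_*Lp'^*$. Its inverse is its right adjoint $Rp'_*p^!$, which gives ii).

The divisor of $\alpha$ on $Z_k$ is the sum of the exceptional divisor of $p$ and the divisor $\Delta=\{F=F'\}$. Hence $p^!\simeq\cO(-\Delta)\T Lp^*$. Both projections identify $\Delta$ with the hypersurface $\alpha=0$ in $\cX$, and they agree on $\Delta$. So the sequence $0\to\cO(-\Delta)\to\cO\to\cO_\Delta\to0$ gives iii) for $k\ge1$, with the map $\cE\to\cE$ equal to $\alpha$. For $k=0$, conjugate by an element of length zero.
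\end{proof}

\subsection{A vanishing theorem}
Put $E_a=t^{n-a}E$. The flags with $F_{aN}=E_a$ for all $a$ form a subvariety $X^n\subset\cB^e$ of dimension $d$. Let $\Sigma'=(S_N)^n\subset\Sigma$ preserve the consecutive blocks of length $N$. Its longest element $w'$ has length $d$. Let $\bd\in\bZ^m$ consist of $n$ copies of $(N-1,\dots,1,0)$. Define a sheaf on $\cX$ by
\[
\cF=\cO_{\{e\}\times X^n}(-\bd).
\]

\begin{lem}\label{F}
One has $\sD\cF\simeq\cF[d]$ and $T_u\cF\simeq\cF[\ell(u)]$ for $u\in\Sigma'$. If $\chi\in\bZ^m$ is $\Sigma'$-invariant, then $\theta_\chi\cF\simeq\cF$.
\end{lem}

\begin{proof}
On $X^n$ the canonical bundle is $\cO(-2\bd)$ and $\cO(\chi)$ is trivial. This gives the first and last claims. If $s_k\in\Sigma'$, then $X^n$ is a union of fibers of the map forgetting $F_k$. On these fibers $\cF$ has degree $-1$ and $\cL_k^{-1}\T\cF$ has degree $0$. So the middle term of \eqref{koszul} is zero and the first term is $\iota_*\cF$. Thus $T_k\cF\simeq\cF[1]$.
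\end{proof}

\begin{prop}\label{vanish}
One has $H^j(\cX,b\cF)=0$ for $j>d$ in each of the following cases:
\begin{enumerate}
\item[i)] $b$ is positive;
\item[ii)] $b=\theta_\mu T_uT_v^{-1}$, where $\mu$ is dominant and $u,v\in\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
i) Let $y\in\widehat\Sigma$. If $\ell(s_ky)>\ell(y)$, then $T_kT_y=T_{s_ky}$. Otherwise $T_k^{-1}T_y=T_{s_ky}$, and by Lemma \ref{basic} iii) the object $T_kT_y\cF$ is an iterated extension of $T_{s_ky}\cF$, $T_y\cF$ and $T_y\cF[1]$. Write $b$ as a word in the $T_k$ and the elements of length zero, and use induction on this word. We obtain a finite set $S\subset\widehat\Sigma$, depending only on $b$, with the following property. For every $y'\in\widehat\Sigma$, the object $bT_{y'}\cF$ is an iterated extension of objects $T_{yy'}\cF[r]$ with $y\in S$ and $r\ge0$.

Take $y'=\tau_\chi$, where $\chi$ is dominant and $\Sigma'$-invariant, with large gaps between its values on consecutive blocks. Then $bT_{y'}\cF\simeq b\cF$. Let $y\in S$, say $y\in\Sigma\tau_\kappa$. As the gaps are large, $\kappa+\chi=u^{-1}\mu$ with $\mu$ dominant and $u\in\Sigma'$, and the stabilizer of $\mu$ lies in $\Sigma'$. Choose the shortest such $u$. Then $yy'\in\Sigma\tau_\mu u$, and Lemmas \ref{basic} i), \ref{braid} i) and \ref{F} give
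\[
R\Gamma(T_{yy'}\cF)\simeq R\Gamma(\theta_\mu T_{u^{-1}}^{-1}\cF)\simeq R\Gamma(X^n,\cO(\mu-\bd))[-\ell(u)].
\]
By the Borel--Weil--Bott theorem, $\cO(\mu-\bd)$ has no higher cohomology on $X^n$. Since $\ell(u)\le d$, the claim follows.

ii) By Lemma \ref{braid} ii), $b$ becomes positive after multiplication on the left by some $T_\sigma$ with $\sigma\in\Sigma$. This does not change $R\Gamma(b\cF)$.
\end{proof}

\subsection{Extension of the line bundle}
Define $w\in\Sigma$ and $\xi\in\bZ^m$ by
\[
w\bigl((a-1)N+i\bigr)=(i-1)n+a,\qquad \xi_{(i-1)n+a}=\la_{a,i}+N-i,
\]
where $1\le a\le n$ and $1\le i\le N$. Then $w^{-1}\xi=(\la_1,\dots,\la_n)+\bd$. By \eqref{bal}, $\xi$ is dominant. Let $\Sigma''=(S_n)^N$ preserve the consecutive blocks of length $n$. We have
\begin{equation}\label{add}
\ell(uww')=\ell(u)+\ell(w)+\ell(w')\qquad(u\in\Sigma'').
\end{equation}
Indeed, label the strands by pairs $(a,i)$. Then $w'$ crosses only strands with equal $a$, the permutation $u$ crosses only strands with equal $i$, and $w$ crosses only strands for which both labels differ.

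Put
\[
\cG=\theta_\xi T_w\cF,\qquad \cG'=\theta_{-\xi}T_{w^{-1}}^{-1}\cF.
\]
Both are supported on the projective variety $\{e\}\times\cB^e$. By Lemmas \ref{basic} ii) and \ref{F}, $\sD\cG'\simeq\cG[d]$. Let $K,K'\in D^b\mathrm{Coh}(\cP)$ be their direct images under $\cX\to\cB\to\cP$. They are supported on $\cP^e$, and Grothendieck duality gives
\begin{equation}\label{dual}
K\simeq R\mathcal Hom(K',\omega_\cP)[\dim\cP-d].
\end{equation}

\begin{lem}\label{K}
The following holds:
\begin{enumerate}
\item[i)] $H^j(\cP,K)=0$ for $j>0$;
\item[ii)] the cohomology sheaves of $K'$ vanish in positive degrees;
\item[iii)] the Euler characteristic of $R\Gamma(K)$ is $\prod_a\dim V_{\la_a}$.
\end{enumerate}
\end{lem}

\begin{proof}
i) By Lemma \ref{F}, $\cG\simeq\theta_\xi T_wT_{w'}^{-1}\cF[d]$. Apply Proposition \ref{vanish} ii).

ii) Let $\cO(\eta)$ be the pullback of a high power of an ample line bundle on $\cP$. By Serre's theorems it suffices to show that $H^j(\theta_\eta\cG')=0$ for $j>0$. The weight $\eta$ is constant on blocks of length $n$, with large gaps between blocks. Choose the shortest $u\in\Sigma''$ for which $\mu=u(\eta-\xi)$ is dominant. By \eqref{bal}, the entries of $\eta-\xi$ within a block differ by at most one. So every step of a reduced expression of $u$ replaces adjacent entries $(c,c+1)$ by $(c+1,c)$. Relation \eqref{bern} gives $\theta_\mu=T_u\theta_{\eta-\xi}T_{u^{-1}}$. Using \eqref{add} we get
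\[
\theta_\eta\cG'\simeq T_u^{-1}\theta_\mu T_{u^{-1}}^{-1}T_{w^{-1}}^{-1}T_{w'}^{-1}\cF[d]
\simeq T_u^{-1}\theta_\mu T_{(uww')^{-1}}^{-1}\cF[d].
\]
Now apply Lemma \ref{basic} i) and Proposition \ref{vanish} ii).

iii) Consider the Grothendieck group of complexes supported on $\{e\}\times\cB^e$. On it $T_k=T_k^{-1}$, by Lemma \ref{basic} iii). Applying \eqref{bern} to the standard basis of $\bZ^m$, we find that $\theta_\mu T_k=T_k\theta_{s_k\mu}$ on this group for all $\mu$. So $\cG$ has the same class as $T_w\theta_{w^{-1}\xi}\cF$. By Lemma \ref{basic} i), the cohomology of the latter is that of $\cO(\la_1,\dots,\la_n)$ on $X^n$.
\end{proof}

\begin{lem}\label{restr}
The restriction of $K$ to $\cP\setminus\partial Y$ is the direct image of the line bundle $L_\nu$ on $Y$.
\end{lem}

\begin{proof}
Let $Q\subset GL(E)$ be the stabilizer of the flag $(E_a)$, and let $\fu$ be the Lie algebra of its unipotent radical. The centralizer of $e$ is $GL_N(\bC[t]/t^n)\subset Q$. Its dimension is $\dim Q-\dim\fu$, so the $Q$-orbit of $e$ is open in $\fu$.

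Let $O\subset\cB$ be a $Q$-orbit. Taking the induced flags in the spaces $E_a/E_{a-1}$ defines a map $\gr\colon O\to X^n$. Its fibers are the orbits of the unipotent radical. The scheme $\{(\varphi,F)\in\fu\times O:\varphi F\subset F\}$ is therefore a vector bundle over $O$ whose total space has dimension $d+\dim\fu$. By generic smoothness and equivariance, its fiber $O^e$ over $e$ is empty or smooth of pure dimension $d$. Note that $O^e$ is the zero scheme of the vector field $e$ on $O$.

The orbits are indexed by words. The $k$-th letter of the word of $F$ is the least $a$ with $F_k\subset F_{k-1}+E_a$. For $v$ shortest in $v\Sigma'$, let $O_v$ be the orbit whose word has the letter $a$ in the positions $v((a-1)N+i)$. We claim that $T_v\cF$ is supported on $\{e\}\times\overline{O_v}$, and that away from $\overline{O_v}\setminus O_v$ it is the line bundle $\gr^*\cO(-\bd)$ on $\{e\}\times O_v^e$.

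For $v=1$ this is the definition of $\cF$. Suppose that $v'=s_kv$ is shortest in its coset and longer than $v$. Then $v$ is shortest in its coset too. Consider the pairs $(F,F')$ with $F\in\overline{O_v}$ and $F'_j=F_j$ for $j\ne k$. By the Bruhat decomposition, $F'$ lies in $\overline{O_{v'}}$. It lies in $O_{v'}$ exactly when $F\in O_v$ and $F'\ne F$. The variety of these last pairs maps isomorphically and $Q$-equivariantly onto $O_{v'}$, and $\gr F=\gr F'$ on it.

So, away from $\overline{O_{v'}}\setminus O_{v'}$, the object $T_kT_v\cF$ is given by the Koszul complex of \eqref{eqZ} on an $\mathbb A^1$-bundle over $O_v^e$, twisted by $\gr^*\cO(-\bd)$. This bundle is smooth of pure dimension $d+1$. Where $F'\ne F$, equation \eqref{eqZ} says that $F'$ is $e$-stable. Its zero scheme is thus $O_{v'}^e$, which has dimension at most $d$. Hence the Koszul complex is a resolution, and the claim follows by induction.

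A point $U\in Y$ has a unique $e$-stable refinement, namely
\[
F_{(i-1)n+a}=U_{i-1}+t^{n-a}U_i.
\]
Its word is $(1,\dots,n)$ repeated $N$ times, so it lies in $O_w$. The preimage of $Y$ in $\cB^e$ is therefore an open subset of the smooth scheme $O_w^e$, and it maps isomorphically onto $Y$. On this subset, multiplication by $t^{n-a}$ identifies $U_i/(U_{i-1}+tU_i)$ with both $\cL_{(i-1)n+a}$ and $\gr^*\cL_{(a-1)N+i}$. Since $\sum_a\la_{a,i}=\nu_i$, the bundle $\cO(\xi)\T\gr^*\cO(-\bd)$ is $L_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}]
By \eqref{dual}, the cohomology with supports in $\partial Y$ is
\[
R\Gamma_{\partial Y}(\cP,K)\simeq R\mathrm{Hom}\bigl(K',R\underline\Gamma_{\partial Y}\,\omega_\cP\bigr)[\dim\cP-d].
\]
The variety $\cP$ is smooth. By Lemma \ref{boundary}, the complex $R\underline\Gamma_{\partial Y}\,\omega_\cP$ lies in degrees at least $\dim\cP-d+2$. Lemma \ref{K} ii) now gives $H^j_{\partial Y}(\cP,K)=0$ for $j\le1$. Together with Lemma \ref{restr} this yields
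\[
H^j(\cP,K)\simeq H^j(Y,L_\nu)\qquad(j\le0).
\]
In particular $K$ has no hypercohomology in negative degrees. It has none in positive degrees by Lemma \ref{K} i). So $\dim H^0(Y,L_\nu)$ is the Euler characteristic found in Lemma \ref{K} iii). This proves Theorem \ref{sections} and Theorem C.
\end{proof}

\subsection{Graded characters}
On Laurent polynomials in $y_1,\dots,y_m$ define
\[
\pi_kf=\frac{y_kf-y_{k+1}\,s_k(f)}{y_k-y_{k+1}},\qquad
\sT_kf=\pi_kf-q^{-1}y_k\,\pi_k(y_k^{-1}f).
\]
Let $\pi_{w'}$ be the product of the $\pi_k$ along a reduced expression of $w'$. Choose a reduced expression $w=s_{k_1}\cdots s_{k_r}$, and put $c=\sum_{a,i}(n-a)\la_{a,i}$.

\begin{cor}\label{char}
One has
\[
\ch_qW(\nu,n)=q^{-c}\,\pi_{w'}\bigl(y^{-\bd}\,\sT_{k_r}\cdots\sT_{k_1}y^\xi\bigr)\Big|_{y_{(a-1)N+i}=q^{n-a}x_i}.
\]
For $\nu=n\la$ with $\la\ne0$, division by $(q)_n=\prod_{j=1}^n(1-q^j)$ gives the character of $V_\la[t]^{\odot n}$.
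\end{cor}

\begin{proof}
Let a torus act on $E$ so that the $i$-th basis vector times $t^k$ has weight $x_iq^k$. Let it act on $\msl(E)$ by conjugation followed by multiplication by $q^{-1}$. Then $e$ is fixed and $\cG$ is equivariant. In \eqref{koszul} the first term acquires the weight $q$.

The functor $\Pi_k$ is self-adjoint for the pairing given by the Euler characteristic of a tensor product. It acts on the classes $y^\mu=[\cO(\mu)]$ as $\pi_k$. Move the functors $T_{k_1},\dots,T_{k_r}$ onto $\cO(\xi)$ one at a time, apply the Weyl character formula on $X^n$, and dualize. This shows that the displayed expression without the factor $q^{-c}$ is the character of $H^0(\cP,K)^*$.

The multiplications by $t^{n-a}$ in Lemma \ref{restr} shift the degree by $c$ in total. By Theorem C, \eqref{emb} is an isomorphism. This proves the formula. The last assertion follows from Lemma \ref{free}.
\end{proof}

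For example, $N=n=2$ and $\nu=(2,0)$ give $(x_1^2+x_1x_2+x_2^2)+qx_1x_2$.

\begin{rem}
By \eqref{surj} and Theorem C, every fusion product of $n$ irreducible $\msl_N$-modules is a quotient of the balanced one with the same highest weight. On the level of $\g$-characters this is a Schur positivity statement of the kind proved in \cite{LPP}.
\end{rem}

\begin{rem}
Theorem C does not extend to other types with ``balanced'' replaced by ``maximal in the order of \cite{CFS}''. For $n=2$ this order compares the numbers $\min_a\langle\la_a,\alpha^\vee\rangle$, $\alpha>0$. In type $D_4$ the weight $2\om_1+\om_2$ has two nontrivial decompositions, $(\om_1+\om_2,\om_1)$ and $(2\om_1,\om_2)$. The root $\alpha_1$ and the highest root show that they are incomparable, so both are maximal. The tensor products have dimensions $1280$ and $980$.
\end{rem}

\section{Arc spaces}\label{AS}

\subsection{Coordinate rings}
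Let $\g$ be arbitrary, and let $W_i=V_{\mu_i}$ with $\mu_i\ne0$. The multicone over the image of $G/B$ in $\prod_i\bP(V_{\mu_i})$ is the closure of the orbit of $\sum v_i\in\cW$ under $G\times(\bC^*)^s$. By Kolchin's irreducibility theorem (see \cite[\S1.2]{DFMM}), the arcs
\begin{equation}\label{arcs}
x_i(t)=c_i(t)g(t)v_i,\qquad g\in G[[t]],\quad c_i\in\bC[[t]]^\times,
\end{equation}
are dense in its arc space. A form of degree $n$ vanishes on them exactly when it kills the $(\g\oplus\bC^s)[t]$-submodule of $\cW[z]^{\T n}$ generated by $(\sum v_i)^{\T n}$. This submodule is $C_n$. So $R$ is the coordinate ring of the reduced arc scheme; cf.\ \cite[Proposition 4.1]{DF}. We denote it by $R(\mu_1,\dots,\mu_s)$.

\subsection{Quadratic relations}
Let $\Gamma_k^{ij}\subset V_{\mu_i}^*\T V_{\mu_j}^*$ be the space of sections on $G/B\times G/B$ vanishing to order at least $k$ along the diagonal. This filtration underlies the Gaussian maps of Wahl; see \cite{Ha} for its relation to fusion products.

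\begin{prop}\label{quadrics}
The quadratic relations of $R(\mu_1,\dots,\mu_s)$ are spanned by the coefficients of the series
\begin{equation}\label{rel}
\beta\Bigl(\frac{d^kx_i(t)}{dt^k},\,x_j(t)\Bigr),\qquad k\ge0,\quad\beta\in\Gamma_{k+1}^{ij}.
\end{equation}
\end{prop}

\begin{proof}
If $\beta\in\Gamma^{ij}_{k+1}$, then on any arc \eqref{arcs} the series $\beta(x_i(t_1),x_j(t_2))$ is divisible by $(t_1-t_2)^{k+1}$. So \eqref{rel} vanishes.

Conversely, a quadratic form in $x_i$ and $x_j$ of $t$-degree $p$ can be written as
\[
f=\sum_{k=0}^p[\tau^{p-k}\sigma^k]\ \beta_k\bigl(x_i(\tau+\sigma),x_j(\tau-\sigma)\bigr),
\]
where the brackets extract a coefficient. If $i=j$, we may assume that $\beta_k$ is symmetric for even $k$ and skew for odd $k$. With $t_1=\tau+\sigma$ and $t_2=\tau-\sigma$ one has $\partial_\sigma=2\partial_{t_1}-\partial_\tau$. Hence a term with $\beta_k\in\Gamma^{ij}_{k+1}$ is a linear combination of coefficients of the series \eqref{rel}.

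Let $f$ be a relation, and remove all such terms. Suppose that some term remains, and take the least such $k$. Multiplying an arc by $\exp(ct)$ multiplies each series by $\exp(2c\tau)$. The coefficient of $c^{p-k}$ in $f$ then shows that
\begin{equation}\label{lead}
[\sigma^k]\ \beta_k\bigl(x_i(\sigma),x_j(-\sigma)\bigr)=0
\end{equation}
for all arcs \eqref{arcs}.

Let $r\le k$ be the order of $\beta_k$ along the diagonal. For an arc with general initial point and general tangent vector, the series in \eqref{lead} has order exactly $r$. If $i\ne j$, changing $c_i$ multiplies this series by an arbitrary invertible series in $\sigma$. If $i=j$, it multiplies it by an arbitrary even invertible series, and in this case $r\equiv k\pmod 2$. Either way we can make the coefficient of $\sigma^k$ nonzero. This contradicts \eqref{lead}.
\end{proof}

The following theorem contains Theorem A.

\begin{thm}\label{main}
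The ring $R(\mu_1,\dots,\mu_s)$ is Koszul, and its ideal of relations is generated by the coefficients of \eqref{rel}, in each of the following cases:
\begin{enumerate}
\item[i)] $\g=\msl_N$ and $\mu_1,\dots,\mu_s$ are balanced, for instance $s=1$;
\item[ii)] $\g=\msl_N$ and $\mu_i=l\om_i$ for $1\le i\le N-1$, where $l\ge1$;
\item[iii)] $\g$ is of type D or E and $s=1$.
\end{enumerate}
For $\g$ of type ADE and $l\ge1$, the ring $\bigoplus_\la\bD_{l,\la}^*$ is Koszul.
\end{thm}

\begin{proof}
By Theorem \ref{crit} and Proposition \ref{quadrics}, we only have to check that all $\bM_\bn$ are free. A balanced collection stays balanced when its members are repeated or omitted. So case i) follows from Theorem C and Lemma \ref{free}. Case iii) follows from Theorem \ref{KL} and Lemma \ref{free}. Case ii) and the last assertion follow from Example \ref{exD}.
\end{proof}

\begin{example}
For $\g=\msl_2$ and $\la=l\om$ one has $\Gamma_k=\bigoplus_{j=k}^lV_{(2l-2j)\om}$. Let $l=3$. The summand $V_{2\om}$ gives three series $\beta(x,x)$, and the invariant skew form gives one series $\beta(x',x)$. The other series \eqref{rel} are combinations of these and their derivatives. This agrees with the four series found in \cite{DF} for the twisted cubic.
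\end{example}

\appendix

\section{Technical lemmata}

\begin{lem}\label{acyc}
Let $0\to P^1\to\dots\to P^n\to0$ be a complex of finitely generated free modules over a polynomial ring. Suppose that the modules $H^k$, $k<n$, are supported in codimension at least $n-1$. Then they are zero.
\end{lem}

\begin{proof}
Otherwise localize at a minimal prime of the union of their supports. We obtain a complex of free modules of length $n-1$ over a local ring of depth at least $n-1$. Its cohomology has finite length, except possibly in the last place. By the acyclicity lemma of Peskine and Szpiro \cite{PS}, such a complex is exact except in the last place. This is a contradiction.
\end{proof}

In the next lemma we use the notation of Section \ref{TW}.

\begin{lem}\label{braid}
Let $\mu$ be dominant. Let $\Sigma_\mu\subset\Sigma$ be its stabilizer, with longest element $w_\mu$.
\begin{enumerate}
\item[i)] If $u$ is shortest in $\Sigma_\mu u$, then $T_{\tau_\mu u}=\theta_\mu T_{u^{-1}}^{-1}$.
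\item[ii)] The braid $T_{w_\mu}\theta_\mu T_uT_v^{-1}$ is positive for all $u,v\in\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
i) We have $\tau_\mu u=u\tau_{u^{-1}\mu}$ and $(u^{-1}\mu)_i=\mu_{u(i)}$. For every inversion $i<j$ of $u$, minimality gives $\mu_{u(i)}<\mu_{u(j)}$. So \eqref{length} gives $\ell(\tau_\mu u)=\ell(\tau_\mu)-\ell(u)$, as required.

ii) Let $w_0$ be the longest element of $\Sigma$. Apply i) to $w_\mu w_0$ and put $y=\tau_\mu w_\mu w_0$. By \eqref{bern},
\[
T_{w_\mu}\theta_\mu=\theta_\mu T_{w_\mu}=T_yT_{w_0w_\mu}T_{w_\mu}=T_yT_{w_0}.
\]
Finally, $T_{w_0}T_uT_v^{-1}=T_{w_0uw_0}T_{w_0}T_v^{-1}=T_{w_0uw_0}T_{w_0v^{-1}}$.
\end{proof}

\end{document}
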